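\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\head}[1]{\begin{flushleft}\textit{\textbf{#1}}\end{flushleft}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nb}{\bar n}

\begin{document}
\title{\bf\Large Universality classes of dynamically healthy\\ Lovelock-Born-Infeld AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the static critical exponents that can occur for Lovelock-Born-Infeld black holes in anti-de Sitter (AdS) space-time when the exterior is required to be healthy, that is, regular, ghost free and hyperbolic for every graviton polarization. A divergence of the specific heat at constant charge has an integer order $m\ge2$, with exponents $\alpha=\gamma=1-1/m$, $\beta=1/m$, $\delta=m$. Two identities at the horizon relate the graviton speeds to derivatives of the Hawking temperature. They exclude healthy critical points for planar and hyperbolic horizons, and leave only $m=2$ for neutral spherical ones. For charged spherical black holes we prove that every order occurs, with positive Lovelock couplings, if the dimension $d$ is large enough. For $d=7,11,15,\dots$ we construct a thermodynamically stable, healthy critical point of order $(d+3)/2$, near which $(d+5)/4$ healthy phases coexist. In seven dimensions the classification is sharp for arbitrary couplings: the orders are exactly $2,3,4,5,6$. All points of order five and six are found in closed form, and neither order is possible with Maxwell charge.
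\end{abstract}

\section{Introduction}
In more than four dimensions the Einstein-Hilbert action can be supplemented by higher curvature terms without raising the order of the field equations \cite{Lovelock}. The static black holes of these Lovelock theories are known exactly, also in the presence of a Born-Infeld field \cite{Wheeler,Aiello,Deh}. Their entropy is not proportional to the horizon area, so they are a natural place to test how universal the thermodynamics of black holes is.

The behaviour near a divergence of the specific heat $C_Q$ is summarized by the static critical exponents. Following work in Einstein gravity \cite{BR}, Lala \cite{Lala} computed them for the third order Lovelock-Born-Infeld-AdS (LBI-AdS) black hole in seven dimensions, with one relation imposed on the couplings. He found
\begin{equation}
(\alpha,\beta,\gamma,\delta,\phi,\psi)=(\tfrac12,\tfrac12,\tfrac12,2,\tfrac12,\tfrac12),
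\label{lala}
\end{equation}
and concluded that the AdS black holes studied until then form one universality class. These values were later obtained without reference to a particular metric \cite{Mandal}. They hold when the temperature has a nondegenerate extremum.

More degenerate points do exist. At the van der Waals type critical point one has $\alpha=2/3$ \cite{Chamblin,KM}, and such points occur for LBI-AdS black holes \cite{MoLiu}. Lovelock black holes also show triple points \cite{Frassino} and coexistence of four or five phases \cite{WuMann}. Wu, Yang and Wei \cite{WYW} found a point with $\delta=5$ in seven dimensional Lovelock gravity. Dolan \textit{et al.}\ \cite{Dolan} found isolated critical points with arbitrarily large odd $\delta$. The latter belong to massless hyperbolic black holes on which the graviton kinetic term vanishes, and the specific heat there goes to zero instead of diverging.

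Thermodynamics alone does not decide whether such black holes make sense dynamically. Many Lovelock black holes have ghost or gradient instabilities at short wavelength \cite{TS,Takahashi,KZ}, which signal that the field equations are no longer hyperbolic \cite{RTW}. Two recent papers connect the two subjects. Ref.~\cite{Gannouji} ties the loss of hyperbolicity to ghosts, positive heat capacity and degenerate horizons, and Ref.~\cite{Triple} studies mode stability along the triple line of charged Gauss-Bonnet black holes in six dimensions. To our knowledge it has not been determined which universality classes survive when these pathologies are excluded.

In this paper we answer this question for LBI-AdS black holes in $d\ge7$ dimensions with independent couplings. We call a black hole \emph{healthy} if its exterior is regular, ghost free and hyperbolic. We say that a critical point has \emph{order} $m$ if $T-T_c\sim(r_+-r_c)^m$ at fixed charge. We prove the following.
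\begin{itemize}
\item[(A)] No healthy planar or hyperbolic black hole is critical. A healthy neutral spherical black hole can only be critical with $m=2$.
\item[(B)] In every dimension $d\ge7$, each order $2\le m\le[(d+1)/2]$ is attained by a healthy charged spherical black hole with positive Lovelock couplings. For $d=7,11,15,\dots$ the order $(d+3)/2$ is attained too. That black hole is the only spherical one with its temperature and charge, and for nearby parameters $(d+5)/4$ healthy phases coexist.
\item[(C)] For $d=7$ and Lovelock couplings of either sign, the orders of healthy critical points are exactly $2,3,4,5,6$. Order six occurs at a single point up to scaling, and there the cubic coupling is negative. With Maxwell charge the order is at most four.
\end{itemize}
Different orders have different exponents, and eq.~\eqref{lala} is the case $m=2$. Healthy LBI-AdS black holes therefore fall into infinitely many universality classes, of which exactly five occur in seven dimensions.

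Section 2 collects the thermodynamic variables and the graviton speeds. Statements (A), (B) and (C) are proved in section 3. The exponents and scaling laws follow in section 4, and section 5 contains our conclusions.

\section{Thermodynamic variables and graviton speeds of LBI-AdS black holes}
Let $d=n+1\ge7$ and $K=[n/2]$. With $G=1$, the action is
\begin{equation}
\mathcal I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\,\Bigg[\sum_{i=0}^K\alpha_i\mathcal L_i+4b^2\Bigg(1-\sqrt{1+\frac{F^2}{2b^2}}\Bigg)\Bigg],
\end{equation}
where $\mathcal L_i$ are the Euler densities, $\alpha_0=n(n-1)/l^2$ and $\alpha_1=1$. We collect the couplings in the polynomial
\begin{equation}
W(x)=\sum_{i=0}^Ka_ix^i,\qquad a_i=\frac{(n-2)!}{(n-2i)!}\,\alpha_i .
\end{equation}
The model of Ref.~\cite{Lala} has $n=6$ and $a_2^2=3a_3$. We do not impose this relation.

The static solutions \cite{Wheeler,Aiello,Deh} are
\begin{equation}
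ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{k,n-1},\qquad f=k-r^2x(r),\qquad k=0,\pm1,
\end{equation}
where $x(r)$ solves
\begin{equation}
r^nW(x)=\mu(r),\qquad \mu'(r)=e(r)\equiv h\Big(\sqrt{r^{2n-2}+q^2}-r^{n-1}\Big).
\label{field}
\end{equation}
Here $h=4b^2/(n-1)$ and $q=4\pi Q/(b\mathcal V)$, with $Q\ge0$ the charge and $\mathcal V$ the volume of $d\Omega^2_{k,n-1}$. The mass is $M=(n-1)\mathcal V\mu(\infty)/16\pi$. We shall also need
\begin{equation}
j(r)=(n-1)e-re'=\frac{(n-1)hq^2}{\sqrt{r^{2n-2}+q^2}},\qquad j\ge0,\quad j'\le0 .
\label{j}
\end{equation}

The temperature is $T=\theta(r_+)/4\pi$, where
\begin{equation}
\theta(r)=\frac{\big(r^nW(k/r^2)\big)'-e(r)}{\sigma(r)},\qquad \sigma(r)=r^{n-2}W'(k/r^2).
\label{theta}
\end{equation}
The entropy and potential in the first law $dM=TdS+\Phi dQ$ are given by
\begin{equation}
\frac{dS}{dr_+}=\frac{(n-1)\mathcal V}{4}\,\sigma(r_+),\qquad
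\Phi=\int_{r_+}^\infty\frac{bq\,dr}{\sqrt{r^{2n-2}+q^2}} .
\label{SPhi}
\end{equation}
A \emph{critical point} is a horizon radius $r_c$ with $\theta>0$, $\sigma\neq0$ and $\theta'=0$, so that $C_Q$ diverges. Its order $m$ is the multiplicity of $r_c$ as a zero of $\theta(r)-\theta(r_c)$.

The propagation of gravitons is controlled by the following functions, evaluated along the solution:
\begin{equation}
Z=r^{n-2}W'(x(r)),\qquad N=\frac{rZ'}{Z},\qquad \cT=N^2-N+rN',\qquad \cS=N^2+N-rN'.
\label{NTS}
\end{equation}
Gravitons move radially at the speed of light. The squared angular speeds of the tensor, vector and scalar polarizations are
\begin{equation}
c_T^2=\frac{\cT}{(n-3)N},\qquad c_V^2=\frac{N}{n-2},\qquad c_S^2=\frac{\cS}{(n-1)N}.
\label{speeds}
\end{equation}
These expressions are known in vacuum and with a Maxwell field \cite{TS,Takahashi,RTW}.

They are unchanged by the Born-Infeld field. The metric equations contain no second derivatives of the gauge field, and the gauge field equations contain none of the metric. The principal symbol is thus block diagonal. Its electromagnetic block is hyperbolic because the electric field stays below $b$. Its gravitational block depends on the background only through the Riemann tensor \cite{RTW}, which here is diagonal with sectional curvatures $-f''/2$, $-f'/2r$ and $x$. For wave vector $\ell$ and polarization $t$, this block is therefore the Einstein symbol $\delta^{ace}_{bdf}\ell_c\ell^dt_e{}^f$, with each triple $\{a,c,e\}$ weighted by $\sum i\alpha_i\mathcal L_{i-1}$ evaluated on the other $n-2$ directions. For triples with one, two and three angular directions the weights are
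\[
w_0=\frac{Z}{r^{n-2}},\qquad w_1=\frac{Z'}{(n-2)r^{n-3}},\qquad w_2=\frac{Z''}{(n-2)(n-3)r^{n-4}} .
\]
Split $\ell$ into its $(t,r)$ part $\ell_\parallel$ and its angular part $\ell_\perp$. The tensor and vector polarizations obey $w_1\ell_\parallel^2+w_2\ell_\perp^2=0$ and $w_0\ell_\parallel^2+w_1\ell_\perp^2=0$. After its constraint is solved, the scalar polarization obeys
\[
(n-1)w_0w_1\ell_\parallel^2+\big[2(n-2)w_1^2-(n-3)w_0w_2\big]\ell_\perp^2=0.
\]
These three relations give eq.~\eqref{speeds}.

We can now state the definition. A black hole with $T>0$ is \emph{healthy} if $f$ is smooth and positive for $r>r_+$, if $x(r)$ tends to a simple negative root of $W$, and if
\begin{equation}
Z>0,\qquad N>0,\qquad \cT>0,\qquad \cS>0\qquad\text{for all } r\ge r_+ .
\label{healthy}
\end{equation}
The first two inequalities exclude ghosts, and all four together make the squared speeds positive.

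\section{Phase transitions and stability of LBI-AdS black holes}
We first relate the conditions \eqref{healthy} at the horizon to the shape of the temperature curve. We then construct critical points of high order and check \eqref{healthy} on their whole exterior. Finally we treat seven dimensions exactly.

\head{Two identities at the horizon:}
Regard $r$ and $\chi=k-f$ as independent variables, and put
\[
Z(r,\chi)=r^{n-2}W'(\chi/r^2),\qquad \Theta(r,\chi)=\frac{\partial_r\big(r^nW(\chi/r^2)\big)-e(r)}{Z}.
\]
By eq.~\eqref{field} every solution obeys $d\chi/dr=-\Theta$. Also $\theta(r)=\Theta(r,k)$ and $\sigma(r)=Z(r,k)$. Subscripts will denote partial derivatives. Since $(\Theta Z)_\chi=Z_r$,
\begin{equation}
B\equiv\Theta_\chi=\frac{Z_r-\Theta Z_\chi}{Z}=\frac Nr .
\label{B}
\end{equation}
The operator $r\partial_r+2\chi\partial_\chi$ annihilates $\chi/r^2$. It therefore sends $Z$ to $(n-2)Z$ and $\Theta$ to $\Theta+j/Z$. The second statement reads
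\begin{equation}
2\chi B=\Theta-r\Theta_r+j/Z .
\label{euler}
\end{equation}
At the horizon this is our first identity,
\begin{equation}
\frac{2kN}{r}=\theta-r\theta'+\frac j\sigma .
\label{id1}
\end{equation}

Differentiation of eq.~\eqref{euler} gives
\[
2\chi B_r=-r\Theta_{rr}+\frac{j'}Z-\frac{jZ_r}{Z^2},\qquad
2\chi B_\chi=-B-rB_r-\frac{jZ_\chi}{Z^2}.
\]
Along a solution, $\cS/r^2=B^2-dB/dr=B^2-B_r+\Theta B_\chi$. We substitute the last three relations and eliminate $Z_\chi$ by eq.~\eqref{B}. At a spherical horizon, $\chi=1$, we obtain the second identity,
\begin{equation}
\frac{2\cS}{r^2}=\Big(1+\frac{r\theta}2\Big)\Big(r\theta''-\frac{j'}\sigma\Big)-rB\theta'
+\frac j\sigma\Big(2B+\frac{r\theta\sigma'}{2\sigma}\Big).
\label{id2}
\end{equation}

For a healthy black hole with $k\le0$, eq.~\eqref{id1} gives $r\theta'\ge\theta>0$, so $C_Q$ is positive and finite. At a neutral critical point with $k=1$, eq.~\eqref{id2} becomes $2\cS=r^3(1+r\theta/2)\theta''$, and health requires $\theta''>0$. This proves (A). In particular, the scalar graviton has zero angular speed at the horizon of every neutral spherical critical point with $m\ge3$.

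Charge changes this. Let $k=1$, $\sigma>0$ and $m\ge3$. Eq.~\eqref{id1} gives $B\ge\theta/2$. Eq.~\eqref{B} and the homogeneity of $Z$ give $(1+r\theta/2)\sigma'/\sigma=B+(n-2)\theta/2>0$. No term of eq.~\eqref{id2} is then negative, and
\begin{equation}
\cS(r_c)\ge\frac{r_c^2\,\theta\,j}{2\sigma}>0\qquad(Q>0).
\label{gain}
\end{equation}
Our plan is to start from a very degenerate neutral black hole that violates \eqref{healthy} only at the horizon itself, and to repair it by means of eq.~\eqref{gain}.

\head{The neutral starting point:}
From now on $k=1$. Multiplying $W$ and $h$ by a common positive constant changes none of $f,\theta,N,\cT,\cS$. We may thus work with any $a_1>0$ and restore $a_1=1$ at the end. Consider
\begin{equation}
W_0(x)=\tfrac12\big[(1+\sqrt x)^n+(1-\sqrt x)^n\big]=\sum_{i=0}^K\binom n{2i}x^i .
\label{W0}
\end{equation}
For $Q=0$, eq.~\eqref{theta} gives $\sigma(\theta-2)=n(r-1)^{n-1}$, so $r_c=1$ is critical of order $n-1$. For $n=6$ this is a $\delta=5$ point of the kind found in Ref.~\cite{WYW}.

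Since $W_0(-\tan^2\varphi)=\cos n\varphi/\cos^n\varphi$, the roots of $W_0$ are
\[
x_i=-\tan^2\frac{(2i-1)\pi}{2n},\qquad i=1,\dots,K.
\]
Outside the horizon $x$ decreases from $1$ to $x_1$ according to $rx'=-nW_0/W_0'$. The quantities \eqref{NTS} become rational functions $N_0,\cT_0,\cS_0$ of $x$, regular on $[x_1,1]$.

To compute them put $x=\tanh^2s$ and $\nb=n-1$. Then
\[
W_0=\frac{\cosh ns}{\cosh^ns},\qquad W_0'=\frac{n\sinh\nb s}{2\sinh s\,\cosh^{n-2}s},\qquad
r\frac d{dr}=-\frac{\cosh s\,\cosh ns}{\sinh\nb s}\,\frac d{ds},
\]
and substitution in eq.~\eqref{NTS} yields
\begin{gather}
N_0=\coth s\,\coth\nb s-\frac{\nb\cosh^2s}{\sinh^2\nb s},\qquad
\cS_0=\frac{\nb\cosh^3s}{2\sinh s\,\sinh^4\nb s}\,\Omega(s),
\label{N0S0}\\
\Omega(s)=(n-2)\sinh2ns-(n+1)\sinh2\nb s+(2n-1)\sinh2s .\nonumber
\end{gather}
As $s\to\infty$ we have $1-x\simeq4e^{-2s}$, $N_0\to1$ and $\cS_0\simeq(n-1)(n-2)e^{-2(n-3)s}$. Hence $N_0(1)=1$, and $\cS_0$ has a zero of order $n-3$ at $x=1$.

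For $x>x_1$ let $\Sigma_p=\sum_i(x-x_i)^{-p}$. By the Cauchy-Schwarz inequality,
\[
N_0=n\frac{\Sigma_2}{\Sigma_1^2}-2,\qquad r\frac{dN_0}{dr}=2n^2\,\frac{\Sigma_1\Sigma_3-\Sigma_2^2}{\Sigma_1^4}>0 .
\]
So $N_0$ increases outwards from $1$ to $n-2$, and $\cT_0=N_0(N_0-1)+r\,dN_0/dr$ is positive.

Next, $\Omega$ equals $n(n^2-1)(n-2)(2n-1)$ times the second divided difference of the function $\tau\mapsto\sinh(2s\sqrt\tau)/\sqrt\tau$ at the nodes $1,\nb^2,n^2$. The second derivative of this function is
\[
s^5\int_0^1(1-v^2)^2\cosh(2sv\sqrt\tau)\,dv ,
\]
as one sees by comparing power series. For $0\le x<1$, $s$ is real and the integral is positive. For $x_1\le x<0$ we have $s=i\varphi$ with $0<\varphi\le\pi/2n$, so that $\vartheta=2\varphi\sqrt\tau\le\pi$. Integrating by parts turns the integral into $\vartheta^{-1}\int_0^14v(1-v^2)\sin\vartheta v\,dv$, which is again positive. Thus $\Omega/s^5>0$ in both ranges. So is $s^{-5}\sinh s\,\sinh^4\nb s$, and we conclude that
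\begin{equation}
N_0,\ \cT_0>0\ \text{ on }[x_1,1],\qquad \cS_0>0\ \text{ on }[x_1,1),\qquad \cS_0=O(|x-1|^{n-3}).
\label{seed}
\end{equation}

\head{Charged critical points of high order:}
We keep $\theta_c=2$ and introduce
\[
z=\frac{r-1}{r+1},\qquad p(z)=\frac{2W(r^{-2})}{(1+r^{-1})^n}=2^{1-n}\sum_{i=0}^Ka_i(1-z)^{2i}(1+z)^{n-2i}.
\]
The polynomial $p$ is palindromic: $z^np(1/z)=p(z)$. The linear map $W\mapsto p$ is injective, and so by counting dimensions it is onto the palindromic polynomials. It sends $W_0$ to $1+z^n$. Eq.~\eqref{theta} takes the form
\[
\xi(z)\equiv\frac{\sigma(\theta-2)}{(1+r)^{\nb}}=p'(z)+u(1+z)^{\nb}-uE(z),\qquad
E=\sqrt{(1+z)^{2\nb}+q^2(1-z)^{2\nb}},
\]
where $u=2^{1-n}h$. For $q>0$ the function $E$ is analytic on the closed interval $[-1,1]$.

Let $\mathcal P$ be the $K$-dimensional space of palindromic polynomials that vanish at $z=0$. We choose the couplings by setting $p=1+z^n-u(1+z)^n/n+\varpi$ with $\varpi\in\mathcal P$. Then
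\begin{equation}
\xi(z)=nz^{n-1}+\varpi'(z)-uE(z).
\label{xi}
\end{equation}
A zero of $\xi$ of multiplicity $m\geq 2$ is a critical point of order $m$. When $u$ and $\varpi$ are small, $W$ is close to $W_0$ and all $a_i$ are positive.

An element of $\mathcal P$ is fixed freely by its coefficients of $z,\dots,z^K$. Hence, for $z_0$ near $0$ and any analytic $G=\sum G_iz^i$, there is a unique $\varpi_G\in\mathcal P$ such that
\[
G-\varpi_G'=\sum_{i\ge K}\Lambda_i[G]\,(z-z_0)^i .
\]
Both $\varpi_G$ and $\Lambda_i[G]$ are analytic in $z_0$. At $z_0=0$ the palindromic symmetry gives
\begin{equation}
\frac{\Lambda_i[G]}{i+1}=\frac{G_i}{i+1}-\frac{G_{n-2-i}}{n-1-i},\qquad i=K,\,K+1 .
\label{Lam}
\end{equation}
Write $\Lambda_i=\Lambda_i[E]$ and $\lambda_i=\Lambda_i[nz^{n-1}]$. The first $K$ Taylor coefficients of $z^{n-1}$ at $z_0$ are $O(z_0^{n-K})$, and hence so is $\varpi_{nz^{n-1}}$. Therefore
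\begin{equation}
\lambda_i=n\binom{n-1}{i}z_0^{\,n-1-i}+O(z_0^{\,n-K}),\qquad i=K,\,K+1 .
\label{lam}
\end{equation}
With the choice $\varpi=u\varpi_E-\varpi_{nz^{n-1}}$ we obtain
\begin{equation}
\xi=\sum_{i\ge K}(\lambda_i-u\Lambda_i)(z-z_0)^i .
\label{xiser}
\end{equation}
It remains to cancel the leading terms with a positive value of $u$.

\medskip\noindent\textit{Case I: $n$ is odd, or $n=2K$ with $K$ even.}
Near $z=0$ and for small $q$,
\[
E=(1+z)^{\nb}+\frac{q^2}2\sum_i(-1)^ic_iz^i+O(q^4),\qquad \sum_ic_iz^i=\frac{(1+z)^{2\nb}}{(1-z)^{\nb}} .
\]
The first term does not contribute to eq.~\eqref{Lam}. The $c_i$ are positive and nondecreasing. For odd $n$ the two terms of $\Lambda_K$ in eq.~\eqref{Lam} then both have the sign $(-1)^K$ at order $q^2$. For $n=2K$, the recursion $(i+1)c_{i+1}=3\nb c_i-(n-i)c_{i-1}$ gives $Kc_K\ge2\nb c_{K-2}$, so $c_K/(K+1)>c_{K-2}/(K-1)$. In either case we can fix a small $q>0$ for which $\Lambda_K$ has the sign $(-1)^K$ near $z_0=0$.

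Take $z_0$ small, negative for odd $n$ and positive for even $n$. By eq.~\eqref{lam}, $u=\lambda_K/\Lambda_K$ is positive and of exact order $|z_0|^{n-1-K}$. It cancels the first term of eq.~\eqref{xiser}. The next term survives, since $|\lambda_{K+1}|\gg u$. The order is $m=K+1=[(d+1)/2]$.

\medskip\noindent\textit{Case II: $n=2K$ with $K=2L+1$, that is, $d=7,11,15,\dots$}
Here we use the nonlinearity of the Born-Infeld field. At $q=1$ the function $E$ is even, so $\Lambda_K=0$ at $(q,z_0)=(1,0)$. We claim that $\Lambda_{K+1}$ and $\partial_q\Lambda_K$ do not vanish there.

Write $(1+z)^{2\nb}=Y_e+2Y_o$, with $Y_e$ even and $Y_o$ odd in $z$. Both have integer coefficients, and
\[
Y_e=1+\nb(2\nb-1)z^2+\cdots,\qquad Y_o=\nb z+\cdots,
\]
where the displayed coefficients are odd. At $q=1$ we have $E=\sqrt2\,Y_e^{1/2}$, and the odd part of $\partial_qE$ is $-\sqrt2\,Y_oY_e^{-1/2}$. Let
\[
Y_e^{1/2}=\sum_iy_iz^{2i},\qquad Y_oY_e^{-1/2}=\sum_i\tilde y_iz^{2i+1}.
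\]
The numbers $2^ii!\binom{\pm1/2}{i}$ are odd integers. In the binomial expansion of $2^ii!\,y_i$ or of $2^ii!\,\tilde y_i$, the $i$th power of $Y_e-1$ thus contributes an odd integer, and each lower power an even one. So both numbers are odd integers. By eq.~\eqref{Lam}, $\Lambda_{K+1}$ and $\partial_q\Lambda_K$ are nonzero multiples of
\[
(K-2)\,y_{L+1}-(K+2)\,y_{L-1}\qquad\text{and}\qquad \frac{\tilde y_L}{2L+2}-\frac{\tilde y_{L-1}}{2L}.
\]
After multiplication by $2^{L+1}(L+1)!$, each is an odd integer minus an even integer. This proves the claim.

The ratio $\lambda_K/\lambda_{K+1}$ is analytic in $z_0$ and vanishes at $z_0=0$. By the implicit function theorem, the equation $\Lambda_K=(\lambda_K/\lambda_{K+1})\Lambda_{K+1}$ has a solution $q=1+O(z_0)$. Put $u=\lambda_{K+1}/\Lambda_{K+1}$. This is of exact order $z_0^{K-2}$, an odd power, so it is positive for one sign of $z_0$. The first two terms of eq.~\eqref{xiser} now vanish.

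Let $m=K+2=(d+3)/2$. Since $\varpi=O(u)$, eq.~\eqref{xi} gives $\xi^{(m)}=Cz^{K-3}+O(u)$ uniformly on $[-1,1]$, with $C>0$. Taylor's formula reads
\begin{equation}
\xi(z)=\frac{(z-z_0)^m}{(m-1)!}\int_0^1(1-v)^{m-1}\Big[C\big((1-v)z_0+vz\big)^{K-3}+O(u)\Big]dv .
\label{taylor}
\end{equation}
As $K-3$ is even, the first term integrates to a positive definite form in $(z_0,z)$, or to a positive constant if $K=3$. It is bounded below by a positive multiple of $|z_0|^{K-3}$, which dominates $u$. The integral is therefore positive on all of $[-1,1]$.

It follows that the order is exactly $m$, and that no other horizon radius has the same temperature and charge. At fixed $T$ the radial derivative of the free energy $\mathcal F=M-TS$ is a positive multiple of $\xi$. The critical black hole is thus the global minimum of $\mathcal F$, and $C_Q>0$ on both sides of it.

\head{Health of the exterior:}
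In both cases $K\ge3$. As $z_0\to0$, $q$ has a positive limit and
\begin{equation}
W-W_0=O(u),\qquad h=2^{n-1}u,\qquad r_c=1+O(z_0),\qquad |z_0|^{n-3}=o(u).
\label{sizes}
\end{equation}
Put $\kappa=n-re/\mu$ and $A(x)=WW''/W'^2$. Eq.~\eqref{field} gives
\begin{equation}
rx'=-\kappa\frac W{W'},\qquad N=n-2-\kappa A,\qquad rN'=-r\kappa'A+\kappa^2\frac W{W'}\frac{dA}{dx}.
\label{kappa}
\end{equation}
For $r\ge r_c$ we have $\mu\ge\mu(r_c)=2^{n-1}+o(1)$. Moreover $re$ and its first two derivatives with respect to $\ln r$ are $O(u)$, uniformly up to $r=\infty$. The same is then true of $\kappa-n$.

Consequently $x$ decreases from $r_c^{-2}$ to the simple root $x_1+O(u)$ of $W$, and $W'>0$ throughout. Where $x\le0$ we have $f\ge1$. Where $x\ge0$,
\begin{equation}
f'=\frac r{W'}\,(\kappa W-2xW')
\label{fprime}
\end{equation}
is positive, because $nW_0-2xW_0'\ge n$. So the exterior is regular and $Z>0$. By eq.~\eqref{kappa}, $N$ and $\cT$ differ from $N_0(x)$ and $\cT_0(x)$ by $O(u)$, and they are positive by eq.~\eqref{seed}.

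The scalar condition needs more care. Write $\cS=\cS_0(x(r))+R(r)$. By eq.~\eqref{kappa}, $|R|+|rR'|\le C_1u$ with $C_1$ independent of $z_0$. By eqs.~\eqref{seed} and \eqref{sizes}, $\cS_0=o(u)$ at the horizon and $\cS_0\ge-o(u)$ on the whole exterior. Eq.~\eqref{gain} gives $\cS(r_c)\ge C_2u$ with a fixed $C_2>0$, so $R(r_c)\ge C_2u-o(u)$. Hence
\[
\cS\ge\tfrac12C_2u-o(u)>0\qquad\text{for}\quad 0\le\ln(r/r_c)\le C_2/2C_1 .
\]
This interval has a fixed length. Beyond it $x$ stays a fixed distance below $1$, so $\cS_0$ has a fixed positive lower bound and $\cS>0$ again. The critical black holes of Cases I and II are therefore healthy once $|z_0|$ is small enough.

\head{Lower orders and coexisting phases:}
Fix one of these black holes, of order $m$. The functions $W'(x),N,\cT,\cS$ are continuous in the parameters and in $r_+/r\in[0,1]$, and they are positive on this compact interval. All nearby black holes are thus healthy as well.

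Now let $\varpi,u,q$ vary independently in eq.~\eqref{xi}. The map from these parameters to the first $m$ Taylor coefficients of $\xi$ at $z_0$ is a submersion. Indeed, $\varpi$ controls the first $K$ coefficients. In Case I the last one is controlled by $u$, since $\Lambda_K\ne0$. In Case II the last two are controlled by $u$ and $q$, since $\Lambda_K\partial_q\Lambda_{K+1}-\Lambda_{K+1}\partial_q\Lambda_K\ne0$. Switching on one coefficient at a time gives healthy critical points of every order from $2$ to $m$.

In Case II the same property says that $\mathcal F$ is an infinitesimally versal unfolding of a minimum of degree $m+1$. By the versality theorem \cite{Arnold}, there is a local coordinate $\omega$, depending on the parameters, in which
\[
\mathcal F=\text{const}+\omega^{m+1}+\sum_{i=1}^{m-1}t_i\,\omega^i,
\]
and the $t_i$ cover a neighbourhood of zero. We may therefore arrange $\mathcal F=\text{const}+\prod_i(\omega-\omega_i)^2$, with $(m+1)/2$ distinct small numbers $\omega_i$ of zero sum. By eq.~\eqref{taylor}, $\xi$ acquires no zeros away from $z_0$, so these minima are global. They are $(d+5)/4$ coexisting healthy phases. This completes the proof of (B).

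\head{All critical points of order five and higher in seven dimensions:}
Let $n=6$, $a_1=1$ and $Q>0$, and let $a_2,a_3$ have any sign. We choose the unit of length so that $r_c=1$. Eq.~\eqref{theta} gives $\sigma(\theta-\theta_c)=P-hg$, where $g=\sqrt{r^{10}+q^2}$ and
\[
P=\sum_{i=0}^5P_ir^i=(6a_0+h)r^5-\theta_cr^4+4r^3-2\theta_ca_2r^2+2a_2r-3\theta_ca_3 .
\]
A quintic with $P_4\neq0$ can be written in this form if and only if
\begin{equation}
P_3=4,\qquad P_2P_3=4P_1P_4 .
\label{constraint}
\end{equation}
Put $c=hg(1)/3840>0$. The order is at least five exactly when $P$ is the fifth Taylor polynomial of $hg$ at $r=1$ plus $c\lambda(r-1)^5$, for some $\lambda$. It is at least six exactly when $\lambda=0$.

The operator $\mathcal D=2r\,d/dr-5$ has eigenvalue $\nu=2i-5$ on $r^i$. The product of the five factors $\mathcal D-\nu'$, with $\nu'\in\{\pm1,\pm3,\pm5\}$ and $\nu'\ne\nu$, therefore picks out one coefficient of a quintic. This gives
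\[
P_i=(-1)^{5-i}\binom5i\,c\,(H_{2i-5}+\lambda),\qquad H_\nu=\frac1g\prod_{\nu'\ne\nu}(\mathcal D-\nu')\,g\,\Big|_{r=1}.
\]
In terms of $v=5(q^2-r^{10})/(q^2+r^{10})$ we have $\mathcal Dg=-vg$ and $rv'=v^2-25$. From these rules, with $v\in(-5,5)$ now taken at $r=1$,
\begin{align*}
H_{\pm1}&=3(25-v^2)\big[v(35v^2-659)\pm(5v^2-53)\big],\\
H_{\pm3}&=3(25-v^2)\big[v(35v^2-651)\pm(15v^2-151)\big],\\
H_{\pm5}&=-3v(35v^4-1510v^2+16003)\mp15(5v^4-170v^2+997).
\end{align*}
The second condition in \eqref{constraint} is $(H_1+\lambda)(H_{-1}+\lambda)=(H_3+\lambda)(H_{-3}+\lambda)$. It is linear in $\lambda$ and reduces to
\begin{equation}
2v\lambda=9(25-v^2)(833+270v^2-15v^4).
\label{lambda7}
\end{equation}
In particular $v\neq0$. The first condition in \eqref{constraint} then fixes $c$. With the abbreviations
\begin{gather*}
J_\pm=51\pm2v-5v^2,\qquad I_\pm=49\pm4v-5v^2,\qquad \Delta=(25-v^2)J_+I_-,\\
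\Gamma(v)=12495-1994v-2851v^2+340v^3+217v^4-10v^5-5v^6,
\end{gather*}
we find that every charged critical point of order at least five lies on the curve
\begin{equation}
\begin{gathered}
q^2=\frac{5+v}{5-v},\qquad \theta_c=\frac{2J_-}{J_+},\qquad a_2=\frac{I_+}{I_-},\\
h\sqrt{1+q^2}=\frac{1024\,v}\Delta,\qquad 6a_0+h=\frac{2\Gamma(v)}\Delta,\qquad 3\theta_ca_3=\frac{2\Gamma(-v)}\Delta .
\end{gathered}
\label{curve}
\end{equation}
Small positive $v$ corresponds to the healthy family of Case II.

As a check, $v=1$ gives $q^2=3/2$ and
\[
P=\tfrac{16}{45}r^5-\tfrac{11}6r^4+4r^3-\tfrac{22}5r^2+\tfrac{12}5r-\tfrac12 .
\]
At $r=1$ the functions $45P$ and $45hg$ both have value and first four derivatives $1,2,14,60,-60$.

By eq.~\eqref{lambda7}, order six or more requires $v^2=9+\frac{32}{15}\sqrt{30}$. The negative root gives $h<0$ and is excluded. This leaves the single value $v\approx4.54805$. The sixth derivative of $g$ at $r=1$ is proportional to
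\[
\frac1g\prod_\nu(\mathcal D-\nu)\,g=27(25-v^2)(35v^4-950v^2+3667),
\]
which does not vanish there. The order at this point is exactly six, and no higher order exists.

For a Maxwell field the same computation applies with $g=r^{-5}$, for which $H_\nu$ is a positive multiple of $-1/(15+\nu)$. In that normalization the second condition in \eqref{constraint} gives $\lambda=1/30$. Then $P_3$ has the sign of $\frac1{30}-\frac1{16}$, contradicting $P_3=4$. Maxwell charge thus allows at most order four.

\head{Health of the point of order six:}
At this point eq.~\eqref{curve} gives, to the digits shown,
\[
\theta_c=2.840,\quad a_0=0.1247,\quad a_2=0.499,\quad a_3=-0.0232,\quad h=0.0729,\quad q^2=21.13 .
\]
The polynomial $W$ has a root in $(-0.14,0)$. On $[-0.14,1]$ we have $W'>0$, $W''>0$ and $W'''<0$. The function $Y=-W'W'''/W''^2$ is therefore positive and increasing there. From $W'(1)\approx1.928$, $W''(1)\approx0.859$ and $W'''\approx-0.139$ we get $0<Y<0.4$.

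Let $\rho=-r\,dW(x(r))/dr=(6\mu-re)/r^6$. Then $(r^6\rho)'=j>0$ and $\rho(1)=(\theta_c+2)W'(1)>9.3$. Hence $\rho>0$, and $x$ decreases from $1$ to the root of $W$. Since $g\ge rq^{4/5}$, we have $rj\le5hq^{6/5}<2.3$, so that $0<rj/(r^6\rho)<1/4$.

The positive quantity $X=4-N=\rho W''/W'^2$ obeys
\[
\frac{rX'}X=-6+\frac{rj}{r^6\rho}+(2+Y)X .
\]
The right-hand side is negative whenever $X\le2.2$, and $X\approx2.16$ at the horizon. So $X$ decreases on the whole exterior. This gives $N>1.8$ and $rN'>0$, and hence $\cT>0$. Furthermore
\[
\cS=(4-X)(5-X)+rX'\ge3X^2-15X+20>0 .
\]
Finally, $re\le rj/5<0.5$ and $\mu\ge W(1)>1$ give $\kappa>5$. For $x\ge0$ we have $5W-2xW'=5a_0+3x+a_2x^2-a_3x^3>0$, so $f>0$ outside the horizon by eq.~\eqref{fprime}. The point of order six is healthy. Together with (A) and (B), which supplies the orders $2$ to $5$, this proves (C).

\section{Critical exponents and scaling hypothesis}
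We use the definitions of Refs.~\cite{BR,Lala}. At $Q=Q_c$,
\[
C_Q\sim|T-T_c|^{-\alpha},\qquad \Phi-\Phi_c\sim|T-T_c|^\beta,\qquad
\kappa_T^{-1}=Q\Big(\frac{\partial\Phi}{\partial Q}\Big)_T\sim|T-T_c|^{-\gamma},
\]
and at $T=T_c$,
\[
\Phi-\Phi_c\sim|Q-Q_c|^{1/\delta},\qquad C_Q\sim|Q-Q_c|^{-\phi},\qquad S-S_c\sim|Q-Q_c|^\psi .
\]
Once the order is known, the exponents follow from the usual Taylor expansion.

\head{Critical exponents $\alpha,\beta,\gamma,\delta,\phi,\psi$:}
Consider a critical point of order $m$ with $Q_c>0$, and put $\omega=r_+-r_c$ and $\Delta Q=Q-Q_c$. By eqs.~\eqref{theta} and \eqref{SPhi}, the partial derivatives $T_Q$, $S_r$ and $\Phi_r$ are all nonzero there. We have
\[
T-T_c=\mathcal A\,\omega^m+T_Q\Delta Q+O(\omega^{m+1},\,\omega\Delta Q,\,\Delta Q^2),\qquad\mathcal A\ne0 .
\]
Let $\zeta=T-T_c-T_Q\Delta Q$. We approach the critical point along a ray in the $(T,Q)$ plane on which $\zeta\ne0$, with $\zeta/\mathcal A>0$ if $m$ is even. Both $Q=Q_c$ and $T=T_c$ provide such rays. Then $\omega^m\simeq\zeta/\mathcal A$ and $T_r\simeq m\mathcal A\,\omega^{m-1}$, so
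\begin{gather*}
\Phi-\Phi_c\simeq\Phi_r\,\omega,\qquad S-S_c\simeq S_r\,\omega,\\
C_Q=\frac{TS_r}{T_r}\sim\omega^{1-m},\qquad
\kappa_T^{-1}=Q\Big(\Phi_Q-\frac{\Phi_rT_Q}{T_r}\Big)\sim\omega^{1-m}.
\end{gather*}
Comparison with the definitions gives
\begin{equation}
\alpha=\gamma=\phi=1-\frac1m,\qquad \beta=\psi=\frac1m,\qquad \delta=m .
\label{exponents}
\end{equation}
The table lists all universality classes of healthy charged LBI-AdS black holes in seven dimensions. Its first column is the result of Ref.~\cite{Lala}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccccc}
\hline\hline
Order $m$ & 2 & 3 & 4 & 5 & 6\\
\hline
$\alpha=\gamma=\phi$ & 1/2 & 2/3 & 3/4 & 4/5 & 5/6\\
$\beta=\psi$ & 1/2 & 1/3 & 1/4 & 1/5 & 1/6\\
$\delta$ & 2 & 3 & 4 & 5 & 6\\
Occurs with $\alpha_2,\alpha_3>0$ & yes & yes & yes & yes & no\\
\hline
\end{tabular}
\end{center}
The coupling $a_0$ enters $\theta$ linearly, with a nonzero coefficient. The critical isotherm in the pressure-volume plane of Ref.~\cite{KM} therefore also has $\delta=m$.

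\head{Scaling laws and the singular part of the free energy:}
The function $\mathcal F(r_c;T,Q)=M(r_c,Q)-TS(r_c)$ is analytic in $T$ and $Q$. The remainder of the free energy is
\[
\mathcal F_s=\int_{r_c}^{r_+}S_r\,\big[T(r,Q)-T\big]\,dr\simeq-\frac m{m+1}\,S_r\,\zeta\,\omega\sim|\zeta|^{1+1/m}.
\]
Its leading term is homogeneous of degree $1+1/m$ in $T-T_c$ and $Q-Q_c$. The static scaling hypothesis \cite{Hankey} thus holds, with both scaling parameters equal to $m/(m+1)$. For every $m$ the exponents \eqref{exponents} satisfy
\begin{gather*}
\alpha+2\beta+\gamma=2,\qquad \alpha+\beta(\delta+1)=2,\qquad \gamma=\beta(\delta-1),\qquad \phi+2\psi-\delta^{-1}=1,\\
(2-\alpha)(\delta-1)=\gamma(\delta+1),\qquad (2-\alpha)(\delta\psi-1)+1=(1-\alpha)\delta .
\end{gather*}

\section{Conclusions}
We have classified the divergences of the specific heat for LBI-AdS black holes whose exterior is regular, ghost free and hyperbolic. The single universality class of Ref.~\cite{Lala} is the only one available to neutral black holes, because any further degeneracy makes a graviton speed vanish at the horizon. Charge removes this obstruction. Every set of exponents \eqref{exponents} is then realized with positive couplings, and arbitrarily many healthy phases can coexist in sufficiently high dimension. In seven dimensions there are exactly five classes, and the last two need the nonlinearity of the Born-Infeld field.

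Several questions remain open. The conditions \eqref{healthy} control short wavelengths, and we have not proved stability under the low multipoles of the coupled gravitational and electromagnetic perturbations. For $d>7$ we have not shown that the orders in (B) are the largest possible in that dimension. The critical points of high order require tuned couplings, and we have not determined which orders remain when a relation such as $a_2^2=3a_3$ is imposed. Finally, the correlation exponents $\nu$ and $\eta$ are not fixed by the thermodynamic functions used here, and we assign no values to them.

\end{document}
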